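# Integral homological stability for universal Picard varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebert and Randal-Williams computed the stable rational cohomology of the universal Picard variety $\mathrm{Pic}_g^k$. They also showed that integral stability fails, because $H^3$ is cyclic of order $N=\gcd(2g-2,k+1-g)$. We prove that $N$ is the only obstruction: throughout the stable range, the integral cohomology ring depends only on $N$. We construct the limiting spaces and compute $H^4$ and $H^5$. We also extend the rational calculation, in Leray bidegree $(p,q)$, from $3p+3q\le 2g-3$ to $3p+q\le 2g-2$. Neither coefficient in the new range can be lowered.

## 1. Introduction

For $g\ge2$, let $\mathrm{Pic}_g^k$ be the homotopy type of the stack of genus $g$ Riemann surfaces with an isomorphism class of degree $k$ line bundles. It is a classifying space for the extended mapping class group $\widetilde\Gamma_g(k)$ [ERW, §4]. Write $\Gamma_g$, $\Gamma_g^1$ and $\Gamma_{g,1}$ for the mapping class groups of the closed surface, the surface with one marked point, and the surface with one boundary circle. Put
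$$H_g=H_1(\Sigma_g;\mathbb Z),\qquad H_{\mathbb Q}=H_g\otimes\mathbb Q,\qquad N(g,k)=\gcd(2g-2,\;k+1-g).$$

### Previous results

**Rational cohomology.** Ebert and Randal-Williams [ERW, Theorems F and G] construct a homomorphism
$$\mathcal R:=\mathbb Q[\nu_{i,j}\mid i\ge-1,\ j\ge0,\ i+j>0,\ (i,j)\ne(0,1)]\longrightarrow H^*(\mathrm{Pic}_g^k;\mathbb Q). \tag{1}$$
The target decomposes as $\bigoplus H^p(\Gamma_g;\Lambda^qH_{\mathbb Q})$, and $\nu_{i,j}$ has bidegree $(p,q)=(2i+j,j)$. They prove that (1) is bijective for $3p+3q\le2g-3$. The final version of [RW] replaces $2g-3$ by $2g-2$. The rational cohomology ring is independent of $k$ [BMSY; PPSW, Proposition 1.1].

**Twisted stability.** For coefficients of tensor degree $s$, Galatius, Kupers and Randal-Williams prove that $H_d(\Gamma_{g,1},\Gamma_{g-1,1};-)$ vanishes when $3d+2s<2g$ [GKRW, §5]. For the irreducible rational representation $V_\lambda$, Miller, Patzt, Petersen and Randal-Williams obtain the range $4d+l(\lambda)<2g$ [MPPRW, Theorem 1.1]. For the primitive part of $\Lambda^sH_{\mathbb Q}$ this reads $4d+s<2g$.

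**Integral cohomology.** For $g\ge6$, [ERW, Theorem E] gives
$$H^1=0,\qquad H^2=\mathbb Z^2,\qquad H^3=\mathbb Z/N(g,k).$$
The last group is generated by the obstruction $\theta$ to a Poincaré bundle. Algebraic counterparts are in [MV] and [FP]. When $N=1$, or after inverting $N$, stability of the homology groups follows from [ERW, Theorem D]. At primes dividing $N$, I know of no earlier stability theorem above degree 3. Geometric isomorphisms give little: $\mathrm{Pic}_g^k$ and $\mathrm{Pic}_g^{k'}$ are isomorphic over $\mathcal M_g$ only if $k'\equiv\pm k \pmod{2g-2}$ [C, Lemma 8.1].

### New results

Let $G=BU(1)$ act on $\mathcal B_n=\{n\}\times BU\subset\mathbb Z\times BU$ by tensor product. In §4 we define a simply connected pointed $G$-space $Y$, independent of $g$ and $k$. Consider the homotopy orbit space
$$P_N=(\mathcal B_N\times \mathcal B_0\times Y)/\!/G\longrightarrow BG=K(\mathbb Z,3).$$
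Write $\tau_{\le m}$ for Postnikov truncation.

**Theorem A.** *Let $g\ge2$, $k\in\mathbb Z$ and $m>g$. There is a map*
$$\mathrm{Pic}_g^k\longrightarrow\tau_{\le m}P_{N(g,k)}$$
*lifting $\theta$ and inducing an isomorphism on $H_i(-;\mathbb Z)$ for $3i\le2g-2$.*

*Consequently, for $6\le g\le g'$, the integral cohomology rings of $\mathrm{Pic}_g^k$ and $\mathrm{Pic}_{g'}^{k'}$ are isomorphic in degrees $3i\le 2g-2$ if and only if $N(g,k)=N(g',k')$. In that case there are isomorphisms with all constant coefficients, compatible with $\theta$ and with all cohomology operations in this range.*

For example, $N(g,g+1)=2$ for every $g$, so the integral cohomology of $\mathrm{Pic}_g^{g+1}$ stabilises.

**Theorem B.** *Let $N=N(g,k)$, and let $\lambda$ be the Hodge class.*

1. *In degrees at most $\min(2N,(2g-2)/3)$, the ring $H^*(BPU(N);\mathbb Z)$ is a retract of $H^*(\mathrm{Pic}_g^k;\mathbb Z)$.*
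2. *For $g\ge7$, we have $H^4(\mathrm{Pic}_g^k;\mathbb Z)\cong\mathbb Z^7\oplus\mathbb Z/12$.*
3. *For $g\ge9$, we have $H^5(\mathrm{Pic}_g^k;\mathbb Z)\cong\mathbb Z/\gcd(N,6)$, generated by $\lambda\theta$.*

Thus the cohomology of the universal Jacobian $\mathrm{Pic}_g^0$ contains that of $BPU(g-1)$ as a summand throughout the stable range. We do not give a closed formula for all the groups $H^i(P_N;\mathbb Z)$.

**Theorem C.**

1. *For the integral coefficient systems $V_g=\Lambda^sH_g$ and $V_g=H_g^{\otimes s}$,*
$$H_d(\Gamma_{g,1},\Gamma_{g-1,1};V_g,V_{g-1})=0\qquad\text{if }3d+s<2g.$$
2. *The homomorphism*
$$\mathcal R\longrightarrow H^*(\mathrm{Pic}_g^0;\mathbb Q)=\bigoplus_{p,q} H^p(\Gamma_g;\Lambda^qH_{\mathbb Q})$$
*is bijective for $3p+q\le2g-2$ and injective for $3p+q\le2g+1$.*
3. *It is not injective in bidegree $(0,2g+2)$. If $g\equiv2\pmod 3$, it is not injective in bidegree $((2g+2)/3,0)$.*

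Part 2 transfers to every $k$ by the fibrewise finite covering $L\mapsto L^{2g-2}\otimes\omega^{-k}$, which is a rational cohomology isomorphism. Since $\Lambda^qH_{\mathbb Q}\cong\Lambda^{2g-q}H_{\mathbb Q}$, it determines the whole $p$-th column of the Leray spectral sequence when $3p\le g-2$. For exterior powers this attains the uniform slope $1/3$ expected in [MPPRW], where slope $1/4$ is proved. We do not claim slope $1/3$ for all $V_\lambda$.

**Methods.** We split two copies of twisted $K$-theory off the relevant infinite loop space, and then let $GL_2(\mathbb Z)$ act on them. The splitting adapts the transfer argument for the Segal–Becker splitting [Se, B]; see [Sch] for equivariant versions. The prime 2 needs an additional construction with conic bundles. Galatius and Randal-Williams [GRW] proved comparison theorems of a similar kind for other moduli spaces, by different operations. Theorem C uses the $E_2$-algebra method of [GKRW], with an extra grading by tensor degree.

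## 2. Twisted cohomology and the Pontryagin–Thom map

We take $G$ to be a topological abelian group. All $G$-spaces and $G$-spectra are meant in the Borel sense, as families over $BG$.

### Twisted cohomology

Let $Z$ be a space over $BG$, with associated principal $G$-bundle $\tilde Z\to Z$. For a $G$-spectrum $A$, put
$$A(Z)=\pi_0\mathrm{Map}_G(\tilde Z,\Omega^\infty A).$$
This is a module over the stable cohomotopy ring $\pi^0(Z)$. If $Z$ is a connected finite complex, the kernel of $\deg:\pi^0(Z)\to\mathbb Z$ is nilpotent.

We use two standard transfers. Both are additive and natural in $A$.

* For a finite covering $\rho:W'\to W$, summing over fibres with the $E_\infty$-structure of $\Omega^\infty A$ gives $\rho_\#:A(W')\to A(W)$.
* Let $f:W\to Z$ be a bundle over a finite complex, with compact Lie structure group and closed manifold fibre $M$. The fibrewise Becker–Gottlieb transfer [BG] gives $f_\#:A(W)\to A(Z)$. The composite $f_\#f^*$ is multiplication by an element of $\pi^0(Z)$ of degree $\chi(M)$.

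Let $K$ be the spectrum $KU$ with $G$ acting by tensor product, so that $K(Z)$ is twisted $K$-theory. The action is by $KU$-module maps, and $\coprod_n BU(n)\to\Omega^\infty K$ is an equivariant map of $E_\infty$-spaces.

A *twisted bundle* of rank $n$ on $Z$ is a $G$-map $\tilde Z\to BU(n)$. Equivalently, it is a lift of $Z\to BG$ to $BU(n)/\!/G=BPU(n)$. Locally it is a Hermitian vector bundle, defined up to tensoring with a line bundle. In particular, its projective bundle and flag bundles are ordinary fibre bundles. On twisted bundles, $\rho_\#$ is direct sum over the fibres.

### The Pontryagin–Thom map

Write $MT=MTSO(2)$ and let $E=MT\wedge G_+$, with $G$ acting on the second factor. By [ERW, Table 1],
$$\pi_0E=\mathbb Z^2,\qquad \pi_1E=0,\qquad \pi_2E=\mathbb Z^3.$$
Half the Euler characteristic and the degree are coordinates on $\pi_0E$. A genus $g$ surface with a degree $k$ line bundle thus has class $v=(1-g,k)$. Let $X_v$ be the corresponding component of $\Omega^\infty E$.

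Let $\pi:C\to Z$ be an oriented closed surface bundle with vertical tangent bundle $T$, and let $L$ be a twisted line bundle on $C$. The fibrewise Pontryagin–Thom collapse, followed by the classifying maps of $T$ and $L$, is a $G$-map
$$\Sigma^\infty_+\tilde Z\longrightarrow \tilde C^{-T}\longrightarrow MT\wedge G_+.$$
We denote its class by $[C,L]\in E(Z)$.

**Proposition 2.1.** *For $v=(1-g,k)$, there is a map $\mathrm{Pic}_g^k\to X_v/\!/G$ lifting $\theta$. It is an isomorphism on $H_i(-;\mathbb Z)$ for $3i\le2g-2$.*

*Proof.* The group $G$ acts by translation on
$$\mathcal S_g(k)=\mathrm{Map}(\Sigma_g,G)_k/\!/\mathrm{Diff}^+(\Sigma_g).$$
By [ERW, Proposition 2.1 and the proof of Theorem D], this space has no homotopy above degree 2, and the orbit map $G\to\mathcal S_g(k)$ is an isomorphism on $\pi_2$. So $\mathcal S_g(k)/\!/G$ is aspherical with fundamental group $\widetilde\Gamma_g(k)$. It is therefore $\mathrm{Pic}_g^k$. Its map to $BG$ classifies the gerbe class $\theta$, whose sign we fix in this way.

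Evaluation is a twisted line bundle on the universal surface over $\mathcal S_g(k)/\!/G$. The construction above gives a $G$-map $\mathcal S_g(k)\to X_v$ whose underlying map is the usual Pontryagin–Thom map. By the Cohen–Madsen theorem [CM] and the stability ranges of [RW, §1.3], it is a homology isomorphism in degrees at most $r=\lfloor(2g-2)/3\rfloor$.

Abbreviate $\mathcal S=\mathcal S_g(k)$. The relative Serre spectral sequence over $BG$ shows that $H_i(X_v/\!/G,\mathcal S/\!/G)=0$ for $i\le r$, and that
$$H_{r+1}(X_v,\mathcal S)\cong H_{r+1}(X_v/\!/G,\mathcal S/\!/G).$$
The connecting homomorphism vanishes on the left group, hence also on the right. So the map of orbit spaces is an isomorphism through degree $r$. ∎

## 3. Realising twisted $K$-classes as indices

Let $U\in KU^0(MT)$ be the Thom class whose pushforward $\pi_!$ is the Dolbeault index. We also write $T$ for the universal complex line bundle on $BSO(2)$. Since $E$ is the free $G$-spectrum on $MT$, the classes $U$ and $U\cdot(1+T)$ determine a map of $G$-spectra
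$$\iota=(\iota_1,\iota_2):E\longrightarrow K\times K.$$
By the definition of pushforward,
$$\iota[C,L]=\big(\pi_!L,\ \pi_!(L\oplus (L\otimes T))\big). \tag{2}$$
Riemann–Roch gives its effect on $\pi_0$:
$$(1-g,k)\longmapsto(a,b)=(k+1-g,\ 2k+4-4g). \tag{3}$$
This map is injective with image $\mathbb Z\oplus2\mathbb Z$. Also $b-2a=2-2g$, so $\gcd(a,b)=N(g,k)$.

The next proposition says that parity is the only obstruction in families as well.

**Proposition 3.1.** *Let $Z$ be a connected finite complex over $BG$, and suppose $K(Z)$ contains a class of non-zero rank. Then the image of $\iota:E(Z)\to K(Z)^2$ consists of all pairs $(x,y)$ with $y$ of even rank.*

*Proof.* The condition is necessary by (3). For any space $W$ over $BG$, let $I(W)\subset K(W)^2$ be the image of $\iota$. These images are $\pi^0$-submodules and are preserved by both transfers.

*Step 1: reduction to bundles.* Choose $w\in K(Z)$ of positive rank. The equivariant map $BU(n)\to\mathcal B_n$ is $(2n+1)$-connected, so every class of rank $n\ge\dim Z$ is represented by a twisted bundle. Write $x=(x+2jw)-2jw$ with $j$ large. This shows that every class is a difference of twisted bundles, and every class of even rank is a difference of twisted bundles of even rank.

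*Step 2: induction from ranks one and two.* Let $q\in\{1,2\}$, and let $V$ be a twisted bundle of rank $qn>0$. Let $f:W\to Z$ be the bundle of unordered orthogonal decompositions of $V$ into $n$ subspaces of dimension $q$. Its structure group is $PU(qn)$, and its fibre is $U(qn)/(U(q)\wr\Sigma_n)$.

Let $\rho:W'\to W$ be the $n$-fold covering on which one summand is chosen, and let $S$ be the tautological twisted bundle of rank $q$ on $W'$. Then $\rho_\#[S]=f^*[V]$. Hence
$$f_\#\rho_\#[S]=u\,[V],\qquad u\in\pi^0(Z),\qquad \deg u=\frac{(qn)!}{(q!)^n\,n!}. \tag{4}$$
For $q=1$ the degree is 1, so $u$ is a unit. For $q=2$ the degree is $1\cdot3\cdots(2n-1)$, which is odd. In that case $u$ and $2$ generate the unit ideal of $\pi^0(Z)$.

*Step 3: rank one.* Take $q=1$, so that $S$ is a $G$-map $\tilde W'\to G$. Given $(a,b)\in\mathbb Z\oplus2\mathbb Z$, choose a point of $\Omega^\infty E$ whose component maps to $(a,b)$. Compose $S$ with the orbit map of that point. The result is an element of $E(W')$ with image $(a[S],b[S])$.

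So $([S],0)$ and $(0,2[S])$ lie in $I(W')$. Apply (4), invert $u$, and use Step 1. This gives
$$(x,0)\in I(Z)\quad\text{and}\quad(0,2x)\in I(Z)\qquad\text{for all }x\in K(Z). \tag{5}$$

*Step 4: rank two.* Let $V$ have even rank and take $q=2$. Consider the sphere bundle $\pi:C=\mathbb P(S)\to W'$ and the tautological twisted line bundle $L\subset\pi^*S$. Since $T=\mathrm{Hom}(L,L^\perp)$, we have
$$L\oplus(L\otimes T)\cong\pi^*S.$$
For a bundle of projective lines, $\pi_!(1)=1$. So (2) and the projection formula give $\iota_2[C,L]=\pi_!\pi^*[S]=[S]$.

By (4), $I(Z)$ contains $(x,u[V])$ for some $x$. By (5), it then contains both $u\cdot(0,[V])$ and $2\cdot(0,[V])$. Since $u$ and $2$ generate the unit ideal, it contains $(0,[V])$. Step 1 and (5) complete the proof. ∎

## 4. Proof of Theorems A and B(1)

Define
$$Y=\Omega^\infty\,\mathrm{fib}(\iota:E\to K\times K).$$
This is a pointed $G$-space. It is connected because $\pi_1K=0$ and (3) is injective.

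**Proposition 4.1.** *Let $v=(1-g,k)$ and $N=N(g,k)$. For every $m$ there are a $G$-space $Q$ and $(m+1)$-connected $G$-maps*
$$X_v\longleftarrow Q\longrightarrow \mathcal B_N\times\mathcal B_0\times Y.$$

*Proof.* Let $(a,b)$ be as in (3). The space $(\mathcal B_a\times\mathcal B_b)/\!/G$ is simply connected with finitely generated homotopy groups. So it receives an $(m+1)$-connected map from a connected finite complex $Z$. Equivalently, we have an $(m+1)$-connected $G$-map
$$j:\tilde Z\to\mathcal B_a\times\mathcal B_b.$$
This is a pair of classes in $K(Z)$ of ranks $a$ and $b$. These ranks are not both zero, and $b$ is even. By Proposition 3.1, $j$ lifts up to equivariant homotopy to a $G$-map $s:\tilde Z\to\Omega^\infty E$. It lands in $X_v$ because (3) is injective.

Addition in $\Omega^\infty E$ is equivariant, so we obtain a square of $G$-spaces
$$\begin{array}{ccc}
\tilde Z\times Y&\xrightarrow{\ (z,y)\mapsto s(z)+y\ }&X_v\\
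\downarrow&&\downarrow{\scriptstyle\iota}\\
\tilde Z&\xrightarrow{\qquad j\qquad}&\mathcal B_a\times\mathcal B_b .
\end{array}$$
The map on vertical homotopy fibres is a translation of $Y$, so the square is homotopy cartesian. The top map is therefore $(m+1)$-connected. So is
$$j\times\mathrm{id}:\tilde Z\times Y\to\mathcal B_a\times\mathcal B_b\times Y.$$

Every matrix in $GL_2(\mathbb Z)$ defines an automorphism of the $G$-spectrum $K\times K$. Choose one taking $(a,b)$ to $(N,0)$. It gives a $G$-equivalence $\mathcal B_a\times\mathcal B_b\simeq\mathcal B_N\times\mathcal B_0$. Take $Q=\tilde Z\times Y$. ∎

In particular $Y$ is simply connected, since $X_v$ is.

*Proof of Theorem A.* Take homotopy orbits in Proposition 4.1. Since $m\ge3$, we obtain an equivalence $\tau_{\le m}(X_v/\!/G)\simeq\tau_{\le m}P_N$ over $BG$. Truncation does not change homology in degrees at most $m$. Composing with Proposition 2.1 gives the required map.

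If $N(g,k)=N(g',k')$, take $m>g'$. Both Picard spaces then map to the same space by homology isomorphisms in the stated range. This gives all the asserted cohomology isomorphisms. Conversely, for $g\ge6$ the range includes degree 3, and $H^3$ has order $N$ by [ERW, Theorem E]. ∎

*Proof of Theorem B(1).* The $G$-space $\mathcal B_0\times Y$ has a fixed point, so $\mathcal B_N/\!/G$ is a retract of $P_N$. The map $BPU(N)=BU(N)/\!/G\to\mathcal B_N/\!/G$ is $(2N+1)$-connected. Now apply Theorem A. ∎

## 5. Degrees four and five

All coefficients in this section are integral unless stated otherwise. The cohomology of $E$ has a basis
$$\kappa_{i,j}=u_{-2}\,e^{i+1}c^j\in H^{2i+2j}(E),\qquad i\ge-1,\ j\ge0,$$
where $u_{-2}$ is the Thom class, $e$ is the Euler class, and $c$ generates $H^2(G)$. We use the same names for the corresponding classes on $\Omega^\infty E$.

Non-equivariantly, $E=MT\vee E'$ with $E'=MT\wedge G$. The summand $E'$ carries the classes with $j\ge1$. We use Ebert's calculations [E]:
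$$\pi_1MT=0,\qquad\pi_3MT=\mathbb Z/24,\qquad H_3(\Omega^\infty_0MT)=\mathbb Z/12.$$

**Lemma 5.1.** *We have $\pi_4MT\cong\mathbb Z$ and $\pi_3E'=0$. Evaluation of $(\kappa_{1,1},\kappa_{0,2},\kappa_{-1,3})$ identifies $\pi_4E'$ with*
$$\Lambda=\{(x,y,z)\in\mathbb Z^3: y\equiv0 \bmod 2,\ \ x+3y+2z\equiv0\bmod{12}\}.$$

*Proof.* Use the Atiyah–Hirzebruch spectral sequence for stable homotopy. All cells are even, and $d_2$ is $\eta$ times the dual of
$$Sq^2\kappa_{i,j}=i\,\kappa_{i+1,j}+j\,\kappa_{i,j+1}.$$

For $MT$, the torsion terms in total degree 4 are $\eta^2$ on the 2-cell and $\nu^2$ on the $(-2)$-cell. The first is killed because $Sq^2\kappa_{1,0}=\kappa_{2,0}$. The second is zero because $\nu$ on the bottom cell lies in $\pi_1MT=0$. So $\pi_4MT\cong\mathbb Z$.

For $E'$ we have
$$Sq^2\kappa_{-1,1}=\kappa_{0,1}+\kappa_{-1,2},\qquad Sq^2\kappa_{0,1}=Sq^2\kappa_{-1,2}=\kappa_{0,2}.$$
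Thus the $Sq^2$-complex is exact in degree 2. Recall that $\eta^3=12\nu\neq0$. After $d_2$, the only terms left in total degrees 3 and 4 are $\mathbb Z/12$ on the 0-cell and an index two subgroup of $H_4(E')=\mathbb Z^3$. The only remaining differential involving them is the $d_4$ between them. Hence $\pi_4E'$ embeds in $\mathbb Z^3$ with index $24/|\pi_3E'|$.

The classes $U\cdot L^{\pm1}\in KU^0(E)$ have
$$\mathrm{ch}_2=\pm\tfrac1{12}\kappa_{1,1}+\tfrac14\kappa_{0,2}\pm\tfrac16\kappa_{-1,3}.$$
These are integral on $S^4$, so $\pi_4E'\subset\Lambda$. Since $\Lambda$ has index 24, we get $\pi_4E'=\Lambda$ and $\pi_3E'=0$. ∎

For a $G$-space with action map $\mu$, define a derivation $D$ of degree $-2$ on cohomology by
$$\mu^*x=1\otimes x+c\otimes Dx+\cdots.$$
On $\Omega^\infty E$ we have $D\kappa_{i,j}=j\,\kappa_{i,j-1}$.

**Lemma 5.2.** *The groups $H^1(Y),\dots,H^5(Y)$ are*
$$0,\qquad \mathbb Z\lambda,\qquad 0,\qquad \mathbb Z^3\oplus\mathbb Z/12,\qquad 0.$$
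*Moreover $D(H^4(Y))=6\mathbb Z\lambda$.*

*Proof.* By Proposition 4.1, $\Omega_0^\infty E$ and $BU\times BU\times Y$ have equivalent Postnikov truncations. With Lemma 5.1 this gives
$$\pi_2Y=\mathbb Z,\qquad\pi_3Y=\mathbb Z/24,\qquad\pi_4Y=\mathbb Z^2.$$
It also shows that $Y$ has no odd rational cohomology.

The space $\Omega_0^\infty E'$ is simply connected with $\pi_3=0$, so its $H_3$ vanishes. The Künneth theorem then gives $H_3(Y)=H_3(\Omega^\infty_0E)=\mathbb Z/12$.

Consider Whitehead's exact sequence
$$\pi_4Y\to H_4(Y)\to\Gamma(\pi_2Y)=\mathbb Z\to\pi_3Y.$$
The first map is injective, because $Y$ is an $H$-space and $\pi_4Y$ is torsion-free. So $H_4(Y)\cong\mathbb Z^3$, with $\pi_4Y$ as a direct summand. The cohomology groups follow.

By [ERW, Theorem C], the dual of $\pi_2E$ has basis $\lambda=\kappa_{1,0}/12$, $\kappa_{0,1}$ and $\frac12(\kappa_{0,1}-\kappa_{-1,2})$. Riemann–Roch gives
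$$c_1(\iota_1)=\lambda+\tfrac12(\kappa_{0,1}+\kappa_{-1,2}),\qquad c_1(\iota_2)-2c_1(\iota_1)=12\lambda+\kappa_{0,1}.$$
So $\lambda,c_1(\iota_1),c_1(\iota_2)$ is also a basis. Hence $\pi_2Y$ has a generator $\ell$ with $\lambda(\ell)=1$, and
$$(\kappa_{1,0},\kappa_{0,1},\kappa_{-1,2})(\ell)=(12,-12,10).$$

Acting on $\ell$ by $\mathbb{CP}^1\subset G$ gives a map $\mathbb{CP}^1\times S^2\to Y$. The base point of $Y$ is fixed, so after subtracting $\ell\circ\mathrm{pr}_2$ this map is null on $\mathbb{CP}^1\vee S^2$. It then factors through a map $\ell':S^4\to Y$, which satisfies
$$\langle y,\ell'\rangle=\langle Dy,\ell\rangle\qquad\text{for all }y\in H^4(Y).$$
Thus $\kappa_{2,0}(\ell')=0$, and
$$(\kappa_{1,1},\kappa_{0,2},\kappa_{-1,3})(\ell')=(12,-24,30)=6\cdot(2,-4,5).$$
The vector $(2,-4,5)$ is primitive and lies in $\Lambda$. So $\ell'$ is six times a primitive element of $\pi_4E$. The group $\pi_4Y$ is a direct summand of both $\pi_4E$ and $H_4(Y)$, so $\ell'$ is also six times a primitive element of $H_4(Y)$. This proves the last claim. ∎

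*Proof of Theorem B(2) and B(3).* Let $X=\mathcal B_N\times\mathcal B_0\times Y$, and write $c_i,c_i'$ for the Chern classes of the first two factors. By Lemma 5.2, $H^1(X)$, $H^3(X)$ and $H^5(X)$ vanish, and
$$H^2(X)=\langle c_1,c_1',\lambda\rangle,\qquad H^4(X)\cong\mathbb Z^{10}\oplus\mathbb Z/12.$$
The group $H^4(X)$ is generated by $c_2$, $c_2'$, $H^4(Y)$ and products of degree two classes. We have
$$Dc_1=N,\qquad Dc_1'=D\lambda=0,\qquad Dc_2=(N-1)c_1,\qquad Dc_2'=-c_1'.$$
Put $\epsilon=\gcd(N-1,2N)=\gcd(N-1,2)$. Then
$$D(H^4(X))=\langle\epsilon c_1,\ c_1',\ \gcd(N,6)\lambda\rangle. \tag{6}$$

Now use the Serre spectral sequence of $X\to P_N\to K(\mathbb Z,3)$. In degrees $0,\dots,6$ the base has cohomology
$$\mathbb Z,\quad0,\quad0,\quad\mathbb Z\theta,\quad0,\quad0,\quad(\mathbb Z/2)\theta^2.$$
Restriction to $S^3\to K(\mathbb Z,3)$ and the Wang sequence show that $d_3x=\pm\theta\,Dx$. The only non-zero terms in total degrees 4 and 5 are the first two in the complex
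$$H^4(X)\xrightarrow{\ d_3\ }\theta\, H^2(X)\xrightarrow{\ d_3\ }(\mathbb Z/2)\theta^2,$$
and no other differential affects them.

By (6), the first map has kernel $\mathbb Z^7\oplus\mathbb Z/12$. The second has kernel $\theta\langle\epsilon c_1,c_1',\lambda\rangle$. Hence $H^5(P_N)\cong\mathbb Z/\gcd(N,6)$. This group is generated by $\theta$ times any class in $H^2(P_N)$ that restricts to a generator of $H^2(Y)$. Under Theorem A, the Hodge class is such a class. Finally, degrees 4 and 5 lie in the range of Theorem A for $g\ge7$ and $g\ge9$ respectively. ∎

## 6. Proof of Theorem C

### Part 1

We use the following results of [GKRW, §3 and Theorem B(i)]. Boundary connected sum makes the groups $\Gamma_{g,1}$ into a braided monoidal groupoid, and the sum homomorphisms are injective. Furthermore:

* **(a)** Consider the semi-simplicial set whose $(t-2)$-simplices, for $2\le t\le g$, are
$$\coprod_{g_1+\dots+g_t=g,\ g_i>0}\Gamma_{g,1}/(\Gamma_{g_1,1}\times\dots\times\Gamma_{g_t,1}).$$
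This *splitting complex* is $(g-3)$-connected.
* **(b)** $H_d(\Gamma_{g,1},\Gamma_{g-1,1};\mathbb Z)=0$ for $3d<2g$.

Let $\mathrm{St}_g$ be the reduced homology of the splitting complex in its top degree $g-2$, with $\mathrm{St}_1=\mathbb Z$.

Fix a field $\mathbb F$ and a finite-dimensional $\mathbb F$-vector space $W$. We work in the derived $\infty$-category of vector spaces graded by genus $g\geq 0$ and weight $s\geq 0$, with an extra Koszul sign for the weight. Homological degree is denoted by $d$.

Call an object *good* if its homology vanishes whenever $3d+s<2g$. Good objects are closed under tensor products, suspensions and extensions.

Put $A(g)=\Lambda^*(H_g\otimes W)$, with $\Lambda^s$ in weight $s$. We have $H_{g+h}=H_g\oplus H_h$, and the braiding interchanges the summands. So $A$ is a strong braided monoidal functor. Its homotopy colimit
$$R=\bigoplus_{g\ge0}C_*(\Gamma_{g,1};A(g))$$
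is therefore an $E_2$-algebra. Let $R_0$ be its weight zero subalgebra. Both are augmented by projection to genus zero. For an augmented algebra $M$, write $\bar M$ for its augmentation ideal and $BM=\mathbb F\otimes_M\mathbb F$ for its bar construction.

*Step 1: the bar construction of $R$.* In genus $g\ge1$, the $t$-th term of the normalised bar construction is
$$\bigoplus_{g_1+\dots+g_t=g,\ g_i>0}C_*\big(\Gamma_{g_1,1}\times\dots\times\Gamma_{g_t,1};A(g)\big).$$
Here we use $A(g_1)\otimes\dots\otimes A(g_t)=A(g)$. By Shapiro's lemma, the total complex computes the homology of $\Gamma_{g,1}$ with coefficients in $A(g)$ tensored with the augmented chains of the splitting complex, shifted up by two. By (a),
$$H_{g,s,d}(BR)=H_{d-g}\big(\Gamma_{g,1};\mathrm{St}_g\otimes\Lambda^s(H_g\otimes W)\big).$$
This vanishes for $d<g$. It also vanishes at $(g,s,d)=(1,1,1)$, because the $SL_2(\mathbb Z)$-coinvariants of $\mathbb Z^2$ are zero.

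*Step 2: the object $F=\mathbb F\otimes_{R_0}R$ is good.* An $E_2$-algebra is an algebra object in $E_1$-algebras. So the simplicial object $[t]\mapsto R_0^{\otimes t}\otimes R$ defining $F$ consists of augmented $E_1$-algebras, and $F$ is an augmented $E_1$-algebra. The functor $B$ preserves tensor products and geometric realisations. Hence
$$BF\simeq\big|\,[t]\mapsto(BR_0)^{\otimes t}\otimes BR\,\big|.$$
By Step 1, the homology of $BF$ vanishes for $d<g$ and at $(1,1,1)$. The weight zero part of $F$ is $\mathbb F\otimes_{R_0}R_0=\mathbb F$, and its genus zero part is also $\mathbb F$. Therefore the homology of $\Sigma^{-1}\overline{BF}$ is supported in tridegrees with
$$g\ge1,\qquad s\ge1,\qquad d\ge g-1,\qquad(g,s,d)\ne(1,1,0).$$
All of these satisfy $3d+s\ge2g$. For $g\ge2$ we have $3d+s\ge3g-2\ge2g$. For $g=1$ we have $d\ge1$ or $s\ge2$. So $\Sigma^{-1}\overline{BF}$ is good.

The skeletal filtration of $BF$ gives a cofibre sequence
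$$M\longrightarrow\bar F\longrightarrow\Sigma^{-1}\overline{BF},$$
where $M$ is filtered with quotients $\Sigma^{t-2}\bar F^{\otimes t}$ for $t\ge2$. In genus $g$ this filtration is finite and involves $\bar F$ only in smaller genera. By induction on $g$, the object $\bar F$ is good. Hence so is $F$.

*Step 3: stabilisation.* Let $\sigma\in H_{1,0,0}(R_0)$ be the class of a point. The cofibre $R_0/\sigma$ of left multiplication by $\sigma$ is a right $R_0$-module, and it is good by (b).

Filter this module by its submodules of genus at least $j$. The $j$-th quotient $(R_0/\sigma)_j$ is concentrated in one genus, so $R_0$ acts on it through the augmentation. Consequently
$$R/\sigma=(R_0/\sigma)\otimes_{R_0}R$$
has a filtration, finite in each genus, with quotients $(R_0/\sigma)_j\otimes F$. These are good by Step 2, so $R/\sigma$ is good.

The homology of $R/\sigma$ is the relative homology of stabilisation with coefficients $\Lambda^s(H_g\otimes W)$. Taking $W=\mathbb F$ proves part 1 over $\mathbb F$ for exterior powers. Taking $W=\mathbb F^s$ proves it for tensor powers, which are natural summands. The integral relative groups are finitely generated and $\mathbb F$ was arbitrary, so they vanish too. ∎

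### Part 2

Consider
$$\mathcal S_{g,1}=B(H_g\rtimes\Gamma_{g,1})\longrightarrow \mathcal C=B(H_g\rtimes\Gamma_g^1)\xrightarrow{\ \pi\ }\mathrm{Pic}_g^0=B(H_g\rtimes\Gamma_g).$$
Here $\pi$ is the universal curve. The first map is the circle bundle of its vertical tangent bundle, whose Euler class we call $e$. All cohomology is now rational.

Multiplication by 2 on $H_g$ acts by $2^q$ on row $q$ of the Leray spectral sequence of each of these spaces over its mapping class group. So these spectral sequences degenerate (Lieberman's trick). The $2^q$-eigenspace in degree $p+q$ is $H^{p,q}=H^p(-;\Lambda^qH_{\mathbb Q})$, and this bigrading is multiplicative. Put $w=3p+q$ and $\chi=2-2g$.

For large genus, $H^*(\mathcal S_{g,1})$ agrees in any fixed degree with the polynomial ring on the classes $\kappa_{i,j}$ with $i+j>0$ [ERW, Theorems A and B]. The class $\kappa_{i,j}$ has bidegree $(2i+j,j)$, because squaring the line bundle multiplies it by $2^j$. Apply part 1 in all genera above $g$ and dualise. This shows that
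$$\mathbb Q[\kappa_{i,j}]\to H^{*,*}(\mathcal S_{g,1})\ \text{ is injective for }w\le2g+1\text{ and surjective for }w\le2g-2. \tag{7}$$

We recall the definition of $\nu_{i,j}$ from [ERW, §3.1]. There is a unique class $\xi\in H^2(\mathcal C)$ that pulls back to $c_1(L)-\kappa_{0,1}/\chi$ on the universal surface over $\mathcal S_g(0)$. Then
$$\nu_{i,j}=\pi_!(e^{i+1}\xi^j),\qquad \nu_{0,0}=\chi,\qquad\nu_{0,1}=0.$$
By uniqueness, squaring the line bundle doubles $\xi$. So $\xi$ has bidegree $(1,1)$, while $e$ has bidegree $(2,0)$.

On $\mathcal S_{g,1}$ these classes restrict as follows:
$$e\mapsto0,\qquad\xi\mapsto-\kappa_{0,1}/\chi,\qquad\nu_{i,j}\mapsto\sum_t\binom jt\kappa_{i,t}\,(-\kappa_{0,1}/\chi)^{j-t}.$$
For each generator of $\mathcal R$, the last expression is $\kappa_{i,j}$ plus decomposables. So these formulas define an isomorphism $\mathcal R[\xi]\cong\mathbb Q[\kappa_{i,j}]$.

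We claim that $\mathcal R[\xi,e]\to H^{*,*}(\mathcal C)$ is injective and surjective in the ranges of (7). Use the Gysin sequence
$$H^{p-1,q}(\mathcal C)\to H^{p-1,q}(\mathcal S_{g,1})\to H^{p-2,q}(\mathcal C)\xrightarrow{\,e\,}H^{p,q}(\mathcal C)\to H^{p,q}(\mathcal S_{g,1}).$$
Surjectivity for $w\le2g-2$ follows from (7) by induction on $p$.

For injectivity, let $f\in\mathcal R[\xi,e]$ have bidegree $(p,q)$ with $w\le2g+1$, and suppose it maps to zero. By (7), $f=ef'$. The first map of the Gysin sequence is onto by (7), since $w-3\le2g-2$. So multiplication by $e$ is injective on $H^{p-2,q}(\mathcal C)$, and $f'$ maps to zero. By induction $f'=0$. This proves the claim.

The claim shows at once that $\mathcal R\to H^{*,*}(\mathrm{Pic}_g^0)$ is injective for $w\le2g+1$. For surjectivity, let $x\in H^{p,q}(\mathrm{Pic}_g^0)$ with $w\le2g-2$. Write $\pi^*x=\sum f_{ij}\,e^i\xi^j$ with $f_{ij}\in\mathcal R$. Then
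$$\chi\,x=\pi_!(e\cdot\pi^*x)=\sum f_{ij}\,\nu_{i,j},$$
which lies in the image of $\mathcal R$. ∎

### Part 3

The element $\nu_{-1,2}^{\,g+1}$ has bidegree $(0,2g+2)$. It maps to zero because $\Lambda^{2g+2}H_{\mathbb Q}=0$.

Morita [M] proved that $\kappa_1,\dots,\kappa_{\lfloor g/3\rfloor}$ generate the subalgebra of $H^*(\Gamma_g;\mathbb Q)$ generated by all the classes $\kappa_i=\nu_{i,0}$. For $g=3n-1$, this expresses $\kappa_n$ as a polynomial in lower classes. That is a non-trivial relation in bidegree $(2n,0)=((2g+2)/3,0)$. ∎
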